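# Leading monomials and the integral basis of the queer $q$-Schur superalgebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Du and Wan that the queer $q$-Schur superalgebra has an integral basis indexed by pairs of matrices and has the base change property. We order the standard basis of a $q$-permutation supermodule and compare leading monomials. The only calculation involves one Hecke generator and two Clifford generators. The argument also determines exactly the coefficient rings for which the theorem holds.

## 1. Introduction

The $q$-Schur algebra of Dipper and James [DJ2] is the endomorphism algebra of a sum of $q$-permutation modules for the Hecke algebra. Its basis of double coset sums does not depend on the coefficient ring, and this allows one to pass from the generic algebra to its specialisations. For the quantum queer supergroup, the role of the Hecke algebra is played by Olshanski's Hecke–Clifford superalgebra [Ol].

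Du and Wan [DW] studied the corresponding endomorphism algebra $\mathcal Q_q(n,r;R)$, the queer $q$-Schur superalgebra. Their main structural result [DW, Theorem 5.3 and Corollary 5.4] gives an explicit basis $\{\phi_{(A|B)}\}$ and the base change property. Mori [Mo, Proposition 6.10] obtained the same basis in terms of circled tableaux when $1+q$ is not a zero-divisor; see [DW, Appendix]. For $q=1$ over $\mathbb C$, Brown [Br] gave a diagrammatic basis. The basis of [DW] is the starting point for the construction of the quantum queer supergroup in [DGLW].

In this paper we prove the basis theorem in the way one classically proves the fundamental theorem on symmetric polynomials. A homomorphism between $q$-permutation supermodules is the same thing as a vector on which certain generators $T_k$ act by $q$. Each such $T_k$ imposes one inequality on the leading monomial of the vector. Every monomial satisfying these inequalities is the leading monomial of exactly one proposed basis vector, with coefficient $\pm1$. Linear independence and spanning then follow together. No result of [DW] or [Mo] is used. The later parts of [DW], on the quantum supergroup and its simple modules, are not treated here.

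The hypothesis on $R$ needs a comment. In [DW], $R$ is a commutative ring of characteristic different from $2$, and the proof uses this to cancel a factor $2$. Read literally as $2\ne0$, the hypothesis is too weak: the theorem fails for $R=\mathbb Z/6\mathbb Z$ and $q=1$. We assume only that

$$
\varepsilon\in R,\quad (q+1)\varepsilon=(q-1)\varepsilon=0\quad\Longrightarrow\quad\varepsilon=0. \tag{$*$}
$$

This holds for every $q$ if $2$ is not a zero-divisor, and it also holds under Mori's hypothesis. For $r\ge2$ it is necessary (Remark 4.4), so we prove the theorem in every case in which it is true.

The paper is arranged as follows. In §2 we fix notation and label the basis of a $q$-permutation supermodule by words. In §3 we find the inequalities satisfied by leading monomials. The basis theorem and base change are proved in §4. An appendix compares the argument with earlier work.

*Conventions.* We fix $n,r\ge1$, a nonzero commutative ring $R$, and an element $q\in R$, not necessarily invertible. We write $\mathbb Z_2=\{0,1\}\subset\mathbb N$ and $\mathcal A=\mathbb Z[\boldsymbol q]$, and regard $R$ as an $\mathcal A$-algebra through $\boldsymbol q\mapsto q$. Modules are right modules, and homomorphisms need not be even.

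## 2. The Hecke–Clifford superalgebra and its $q$-permutation supermodules

Let $\mathcal C$ be the $R$-superalgebra on anticommuting odd generators $c_1,\dots,c_r$ with $c_j^2=-1$. The *Hecke–Clifford superalgebra* $\mathcal H^{\mathsf c}$ is generated by $\mathcal C$ and even elements $T_1,\dots,T_{r-1}$. These satisfy the braid relations of type $A$, the relations $(T_k-q)(T_k+1)=0$, and

$$
\begin{gathered}
c_jT_k=T_kc_j\quad(j\ne k,k+1),\qquad c_{k+1}T_k=T_kc_k,\\
c_kT_k=T_kc_{k+1}+(q-1)(c_k-c_{k+1}).
\end{gathered}\tag{2.1}
$$

The symmetric group $\mathfrak S_r$, with generators $s_k=(k,k+1)$ and length function $\ell$, acts on the algebra $\mathcal C$ by $w(c_j)=c_{w(j)}$. Since $\mathcal C$ is generated by the $c_j$, (2.1) gives

$$
fT_k\in T_k\,s_k(f)+\mathcal C\qquad(f\in\mathcal C). \tag{2.2}
$$

Define $T_w$ by a reduced expression of $w$, and put $c^\alpha=c_1^{\alpha_1}\cdots c_r^{\alpha_r}$ for $\alpha\in\mathbb Z_2^r$. The elements $T_wc^\alpha$ form an $R$-basis of $\mathcal H^{\mathsf c}$. Indeed, they span by the relations. Over $\mathbb C(v)$, with $q=v^2$, the algebra has dimension $2^rr!$ by [JN, Proposition 2.1], where the generators are $v^{-1}T_k$. So these elements form a basis over $\mathcal A$, and a presentation is preserved by extension of scalars to $R$.

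A composition $\lambda$ of $r$, with zero parts allowed, cuts $\{1,\dots,r\}$ into consecutive intervals of lengths $\lambda_1,\lambda_2,\dots$, which we call the *$\lambda$-segments*. Let $\mathfrak S_\lambda$ be the Young subgroup preserving each segment, and let $\mathcal H_\lambda$ be the span of the $T_w$ with $w\in\mathfrak S_\lambda$. Let $\mathcal D_\lambda$ be the set of shortest representatives of the cosets $\mathfrak S_\lambda w$. Thus $w\in\mathcal D_\lambda$ if and only if $w^{-1}$ is increasing on each $\lambda$-segment, and then $T_yT_w=T_{yw}$ for $y\in\mathfrak S_\lambda$. The element $x_\lambda=\sum_{y\in\mathfrak S_\lambda}T_y$ satisfies $x_\lambda T_k=qx_\lambda$ for $s_k\in\mathfrak S_\lambda$. For these standard facts see [DJ1].

Let $\Lambda(n,r)$ be the set of compositions of $r$ with $n$ parts. The *queer $q$-Schur superalgebra* is

$$
\mathcal Q_q(n,r;R)=\operatorname{End}_{\mathcal H^{\mathsf c}}\Big(\bigoplus_{\lambda\in\Lambda(n,r)}x_\lambda\mathcal H^{\mathsf c}\Big).
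$$

For an $\mathcal H^{\mathsf c}$-module $N$ and a composition $\mu$ of $r$, define the *$\mu$-invariants*

$$
N^\mu=\{z\in N\mid zT_k=qz\text{ for all }s_k\in\mathfrak S_\mu\}.
$$

**Lemma 2.1.** *Let $\mu,\nu$ be compositions of $r$.*

1. *The module $x_\mu\mathcal H^{\mathsf c}$ has the basis $\{x_\mu T_wc^\alpha\mid w\in\mathcal D_\mu,\ \alpha\in\mathbb Z_2^r\}$, and evaluation at $x_\mu$ is an isomorphism $\operatorname{Hom}_{\mathcal H^{\mathsf c}}(x_\mu\mathcal H^{\mathsf c},N)\cong N^\mu$.*
2. *If $\mathfrak S_\nu\subseteq\mathfrak S_\mu$ and $z\in N^\nu$, then $z\sum_{\sigma\in\mathcal D_\nu\cap\mathfrak S_\mu}T_\sigma\in N^\mu$.*

*Proof.* As a left $\mathcal H_\mu$-module, $\mathcal H^{\mathsf c}$ is free on the $T_wc^\alpha$ with $w\in\mathcal D_\mu$. Hence $x_\mu\mathcal H^{\mathsf c}\cong Rx_\mu\otimes_{\mathcal H_\mu}\mathcal H^{\mathsf c}$, and (1) follows by Frobenius reciprocity. The element in (2) is the image of the $\mu$-invariant $x_\mu=x_\nu\sum_\sigma T_\sigma$ under the homomorphism $x_\nu\mapsto z$. ∎

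Fix $\lambda\in\Lambda(n,r)$. By a *word* we mean a rearrangement $u=u_1\cdots u_r$ of $1^{\lambda_1}\cdots n^{\lambda_n}$. Permutations act on words by $(uw)_p=u_{w(p)}$. Let $\ell(u)$ be the number of inversions of $u$, that is, of pairs $p<p'$ with $u_p>u_{p'}$. The map $w\mapsto u=(1^{\lambda_1}\cdots n^{\lambda_n})w$ is a length-preserving bijection from $\mathcal D_\lambda$ to the set of words, and we write $e_u=x_\lambda T_w$. The Hecke generators act by the usual rule

$$
e_uT_k=\begin{cases}
e_{us_k}&\text{if }u_k<u_{k+1},\\
qe_u&\text{if }u_k=u_{k+1},\\
qe_{us_k}+(q-1)e_u&\text{if }u_k>u_{k+1}.
\end{cases}\tag{2.3}
$$

Here $ws_k$ is a longer element of $\mathcal D_\lambda$ in the first case and a shorter one in the third. In the second case $ws_k=s_lw$ with $s_l\in\mathfrak S_\lambda$.

By Lemma 2.1(1), the elements $e_uc^\alpha$ form a basis of $x_\lambda\mathcal H^{\mathsf c}$. We call them *monomials*.

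## 3. Leading monomials of invariants

Choose a total order on words in which $\ell(u)<\ell(u')$ implies $u<u'$. Order the monomials $e_uc^\alpha$ first by $u$ and then by the integer $\sum_p\alpha_p2^p$. The *leading monomial* of a nonzero element of $x_\lambda\mathcal H^{\mathsf c}$ is the largest monomial that has a nonzero coefficient in it.

By (2.2) and (2.3), we have

$$
e_u\,\mathcal C\,T_k\subseteq e_u\mathcal C+e_{us_k}\mathcal C. \tag{3.1}
$$

**Lemma 3.1.** *If $f\in\mathcal C$ and $\ell(u\sigma)=\ell(u)+\ell(\sigma)$, then*

$$
e_ufT_\sigma\in e_{u\sigma}\,\sigma^{-1}(f)+\sum_{\ell(u')<\ell(u\sigma)}e_{u'}\mathcal C .
$$

*Proof.* Apply the factors $T_k$ of a reduced expression of $\sigma$ one at a time. By the hypothesis, each step creates an inversion in the current word, so we are in the first case of (2.3). By (2.2), a step therefore sends the current term $e_yg$ to $e_{ys_k}s_k(g)$ modulo $e_y\mathcal C$. By (3.1), it raises the length of the words in the remaining terms by at most one. ∎

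The next lemma contains the only calculation in the proof. Fix $k$. Every $f\in\mathcal C$ can be written uniquely as

$$
f=f_0+c_kf_1+c_{k+1}f_2+c_kc_{k+1}f_3,
$$

where $f_0,\dots,f_3$ lie in the subalgebra generated by the $c_j$ with $j\ne k,k+1$.

**Lemma 3.2.** *If $u_k=u_{k+1}$, then $e_ufT_k=qe_uf$ if and only if*

$$
f_1=qf_2\qquad\text{and}\qquad(q+1)f_3=(q-1)f_3=0.
$$

*Proof.* Write $e=e_u$. From $eT_k=qe$ and (2.1) we obtain

$$
\begin{aligned}
ec_{k+1}T_k&=qec_k,\\
ec_kT_k&=e\big(c_{k+1}+(q-1)c_k\big),\\
ec_kc_{k+1}T_k&=ec_kT_kc_k=-e\big(c_kc_{k+1}+q-1\big).
\end{aligned}
$$

Since $f_0,\dots,f_3$ commute with $T_k$, it follows that

$$
ef(T_k-q)=e\Big((c_{k+1}-c_k)(f_1-qf_2)-(q+1)c_kc_{k+1}f_3-(q-1)f_3\Big).
$$

Now compare the coefficients of $e$, $ec_k$, $ec_{k+1}$ and $ec_kc_{k+1}$. ∎

For $\mu\in\Lambda(n,r)$, call a monomial $e_uc^\alpha$ *$\mu$-admissible* if

$$
u_k\ge u_{k+1}+\alpha_k\qquad\text{for all }s_k\in\mathfrak S_\mu .
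$$

**Proposition 3.3.** *Assume $(*)$. The leading monomial of a nonzero $\mu$-invariant of $x_\lambda\mathcal H^{\mathsf c}$ is $\mu$-admissible.*

*Proof.* Let $z$ be such an invariant, let $e_uc^\alpha$ be its leading monomial, and let $e_uf\ne0$ be its component in $e_u\mathcal C$. Let $s_k\in\mathfrak S_\mu$. If $u_k>u_{k+1}$, there is nothing to prove, so suppose $u_k\le u_{k+1}$.

By (3.1), $x_\lambda\mathcal H^{\mathsf c}$ is a direct sum of $T_k$-stable $R$-submodules $e_y\mathcal C+e_{ys_k}\mathcal C$, one for each pair $\{y,ys_k\}$ of words. Either $us_k=u$, or $us_k>u$ and the word $us_k$ does not occur in $z$. In both cases the component of $z$ for the pair $\{u,us_k\}$ is $e_uf$. Hence $e_ufT_k=qe_uf$.

If $u_k<u_{k+1}$, this is impossible, because the left side has the nonzero component $e_{us_k}s_k(f)$ by Lemma 3.1. So $u_k=u_{k+1}$, and Lemma 3.2 together with $(*)$ gives

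$$
f=f_0+(qc_k+c_{k+1})f_2 .
$$

Thus, if a monomial occurring in $f$ contains $c_k$, then it does not contain $c_{k+1}$, and the larger monomial obtained by replacing $c_k$ with $c_{k+1}$ also occurs. Therefore $\alpha_k=0$. ∎

## 4. The integral basis and base change

We first recall the elements defined in [DW, §5]. Let $M_n(\mathbb N|\mathbb Z_2)_r$ be the set of pairs $(A|B)$ of $n\times n$ matrices, $A$ over $\mathbb N$ and $B=(b_{ij})$ over $\mathbb Z_2$, such that the entries of $A+B=(m_{ij})$ sum to $r$. Let $M_n(\mathbb N|\mathbb Z_2)_{\lambda,\mu}$ be the subset on which $A+B$ has row sums $\lambda$ and column sums $\mu$.

For $(A|B)$ in this subset, put

$$
\nu=(m_{11},\dots,m_{n1},\ m_{12},\dots,m_{n2},\ \dots,\ m_{1n},\dots,m_{nn}),
$$

and let $I_{ij}$ be the $\nu$-segment corresponding to $m_{ij}$. Let $d$ be the shortest permutation that sends $m_{ij}$ elements of the $j$th $\mu$-segment into the $i$th $\lambda$-segment, for all $i,j$. These conditions describe one double coset $\mathfrak S_\lambda d\,\mathfrak S_\mu$. For a nonempty interval $I$, put $c_I=\sum_{p\in I}q^{\max I-p}c_p$. Define

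$$
c_{A|B}=\prod_{b_{ij}=1}c_{I_{ij}},\qquad
T_{A|B}=x_\lambda T_d\,c_{A|B}\sum_{\sigma\in\mathcal D_\nu\cap\mathfrak S_\mu}T_\sigma ,
$$

where the factors of $c_{A|B}$ are taken in the order of the segments.

The pair $(A|B)$ also determines a monomial $E_{A|B}=e_{u^+}c^\alpha$. In the $j$th $\mu$-segment, the word $u^+$ reads $n^{m_{nj}}\cdots1^{m_{1j}}$. Let $I^+_{ij}$ be the interval occupied by the block $i^{m_{ij}}$. We set $\alpha_p=1$ exactly when $p=\max I^+_{ij}$ for some $(i,j)$ with $b_{ij}=1$.

A monomial $e_uc^\alpha$ is $\mu$-admissible precisely when $u$ is weakly decreasing on each $\mu$-segment and $\alpha$ vanishes away from the last positions of the resulting blocks of equal letters. Hence

$$
(A|B)\mapsto E_{A|B}\ \text{ is a bijection from }M_n(\mathbb N|\mathbb Z_2)_{\lambda,\mu}\text{ onto the }\mu\text{-admissible monomials.} \tag{4.1}
$$

**Lemma 4.1.** *The element $T_{A|B}$ is a $\mu$-invariant of $x_\lambda\mathcal H^{\mathsf c}$. Its leading monomial is $E_{A|B}$, with coefficient $\pm1$.*

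*Proof.* By the minimality of $d$, we have $x_\lambda T_d=e_u$, where $u$ reads $1^{m_{1j}}\cdots n^{m_{nj}}$ in the $j$th $\mu$-segment. So $u$ is constant on each $I_{ij}$.

Let $s_k\in\mathfrak S_\nu$, say $k,k+1\in I_{ij}$. At most one factor of $f=c_{A|B}$ involves $c_k$ or $c_{k+1}$, namely $c_{I_{ij}}$, and in it the coefficient of $c_k$ is $q$ times that of $c_{k+1}$. Thus $f_1=qf_2$ and $f_3=0$. By Lemma 3.2, $e_uc_{A|B}$ is a $\nu$-invariant. By Lemma 2.1(2), $T_{A|B}$ is a $\mu$-invariant.

The stabiliser of $u$ in $\mathfrak S_\mu$ is $\mathfrak S_\nu$. So, as $\sigma$ runs through $\mathcal D_\nu\cap\mathfrak S_\mu$, the word $u\sigma$ runs once through the rearrangements of $u$ within the $\mu$-segments. Such a $\sigma$ keeps equal letters in their original order, and $u$ is weakly increasing on each $\mu$-segment, so $\ell(u\sigma)=\ell(u)+\ell(\sigma)$. The unique longest rearrangement is $u^+=u\sigma_0$, where $\sigma_0^{-1}$ maps each $I_{ij}$ increasingly onto $I^+_{ij}$. Lemma 3.1 now gives

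$$
T_{A|B}\in e_{u^+}\prod_{b_{ij}=1}c_{I^+_{ij}}+\sum_{\ell(u')<\ell(u^+)}e_{u'}\mathcal C .
$$

The intervals $I^+_{ij}$ are disjoint. The largest monomial in the product is therefore obtained by taking the last generator from each factor, and its coefficient is $\pm1$. ∎

By Lemmas 2.1(1) and 4.1, there is an element $\phi_{(A|B)}\in\mathcal Q_q(n,r;R)$ which sends $x_\mu h$ to $T_{A|B}h$ and vanishes on the other summands. It is homogeneous of parity $\sum b_{ij}\bmod 2$.

**Theorem 4.2.** *Assume $(*)$; for example, assume that $2$ is not a zero-divisor in $R$. Then $\mathcal Q_q(n,r;R)$ is a free $R$-module with basis*

$$
\{\phi_{(A|B)}\mid(A|B)\in M_n(\mathbb N|\mathbb Z_2)_r\}.
$$

*Proof.* By Lemma 2.1(1), it suffices to show, for all $\lambda,\mu\in\Lambda(n,r)$, that the $T_{A|B}$ with $(A|B)\in M_n(\mathbb N|\mathbb Z_2)_{\lambda,\mu}$ form a basis of $(x_\lambda\mathcal H^{\mathsf c})^\mu$.

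By Lemma 4.1 and (4.1), they lie in this module and have distinct leading monomials with unit coefficients. So they are linearly independent.

Let $z$ be a nonzero $\mu$-invariant. By Proposition 3.3 and (4.1), its leading monomial is some $E_{A|B}$. Subtracting a multiple of $T_{A|B}$ leaves an invariant which is zero or has a smaller leading monomial. There are finitely many monomials, so induction shows that $z$ lies in the span. ∎

**Corollary 4.3.** *If $(*)$ holds, then $\mathcal Q_{\boldsymbol q}(n,r;\mathcal A)\otimes_{\mathcal A}R\cong\mathcal Q_q(n,r;R)$ as superalgebras.*

*Proof.* By Lemma 2.1(1), each $x_\lambda\mathcal H^{\mathsf c}$ is obtained from its $\mathcal A$-form by extension of scalars. The resulting superalgebra homomorphism sends $\phi_{(A|B)}\otimes1$ to $\phi_{(A|B)}$. Since $\mathcal A$ also satisfies $(*)$, it sends a basis to a basis. ∎

**Remark 4.4.** For $r\ge2$, condition $(*)$ is necessary in Theorem 4.2. Suppose that $\varepsilon\ne0$ is annihilated by $q+1$ and $q-1$, and take $\lambda=\mu=(r,0,\dots,0)$. By Lemma 3.2, $\varepsilon x_\lambda c_1\cdots c_r$ is a $\mu$-invariant. It is not a linear combination of the two available elements $T_{A|B}$, which are $x_\lambda$ and $x_\lambda c_{\{1,\dots,r\}}$.

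Freeness can fail as well. For $R=\mathbb Z/6\mathbb Z$, Lemma 3.2 gives $\mathcal Q_1(1,2;R)\cong R\oplus R\oplus3R$. This module has $72$ elements, so it is not free.

## Appendix. Comparison with earlier work

The elements $T_{A|B}$ are due to Du and Wan, and the elements $c_I$ also occur in [Mo, Lemma 6.7]. The labelling by words is the usual tensor space model for the permutation modules of Dipper and James. The linear equations of Lemma 3.2 appear, for $\lambda=\mu=(r)$, in the proof of [DW, Proposition 4.2]. Longest double coset elements are used to prove linear independence in [DW, Lemma 5.1]. Our account of [Mo] follows [DW]. We have not examined Mori's proof, and we claim no priority for the general idea of using leading terms.

The proof in [DW] works with the intersection $x_\lambda\mathcal H^{\mathsf c}\cap\mathcal H^{\mathsf c}x_\mu$. It has four main steps:

1. a second basis of $\mathcal H^{\mathsf c}$ adapted to double cosets, with two direct sum decompositions (Lemma 3.7 and Corollary 3.8);
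2. a commutation formula for $x_{(r)}$ and $c_{\{1,\dots,r\}}$, proved by a long induction on $r$ (Lemma 4.1);
3. the determination of the intersection for $\lambda=\mu=(r)$, and then inside Young subalgebras (Proposition 4.2 and Corollary 4.3);
4. the reduction of the general case to step 3, one double coset at a time (Proposition 5.2).

Here invariance is checked one generator at a time, so Lemma 3.2 makes step 2 unnecessary. The order on monomials treats the permutation part and the Clifford part together, so Proposition 3.3 replaces steps 1, 3 and 4. Only the leading monomial of an arbitrary invariant is ever examined.
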